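# Dissociation Spectrum of a Paired Fermi Gas from Three to Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a dilute gas of fermion pairs in a one-dimensional optical lattice responds to a weak radio-frequency pulse with the dissociation spectrum of a single pair, at every lattice depth and scattering length for which two atoms bind. No mean-field approximation is made. The error is uniform in the atom number and vanishes essentially as the square root of the excess energy per pair, the best possible power. The limiting threshold is the two-body binding energy, which we show never decreases along the crossover from 3D to 2D.

---

Ultracold fermions in a one-dimensional optical lattice form a layered gas of tunable dimensionality, and radio-frequency (RF) spectroscopy measures the cost of breaking one of its pairs. Sommer *et al.* [1] found that this cost stays close to the binding energy $E_b$ of two isolated atoms [2] across the crossover from three (3D) to two dimensions (2D). Mean-field theory predicts such agreement in 2D [3]. Later experiments found two-body spectra in dilute samples and departures from them at higher density [4–7]. Many-body spectra have been calculated in mean-field [8], pair-fluctuation [9,10] and virial [11] approximations, and by Monte Carlo methods for finite systems [12]. Exact relations fix sum rules and the high-frequency tail [13,14], but do not locate the threshold.

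In this work, we derive the two-body spectrum from the many-body Schrödinger equation at small nonzero density. The closest rigorous result is due to Goto [15], who used Lieb's spin-reflection positivity [16] to bound the energy of the uniform gas. In 2D the bound is $E\ge-\sqrt{N_\uparrow N_\downarrow}\,E_b$. Even at vanishing density, this guarantees only about $E_b/2$ for the cost of removing one atom from many pairs, and it says nothing about the lineshape. We obtain the full threshold $E_b$ and the whole line, resolved in momentum and band index. To our knowledge, this is the first error bound on that lineshape that is uniform in the atom number.

We take $V(z)=V_0\sin^2(\pi z/d)$ and set $\hbar=2m=d=1$. The contact interaction is regularized as usual on a fine cubic grid of spacing $b$ [17], with $1/b$ an integer. The box is periodic, with integer sides and volume $\mathcal V$. With $h=-\nabla^2+V$ and the nearest-neighbor Laplacian,

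$$
H=\sum_{\sigma=\uparrow,\downarrow}\psi_\sigma^\dagger h\psi_\sigma-\frac1g\int dx\,D^\dagger D,\qquad D(x)=g\,\psi_\downarrow(x)\psi_\uparrow(x). \tag{1}
$$

The scattering length $a$ fixes $1/g=\int\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon_k}-\frac1{8\pi a}$, where $\epsilon_k$ is the grid dispersion. Spatial integrals are grid sums, $\delta_x$ is the grid delta function, and $\psi^\dagger A\psi$ is the second quantization of $A$. We write $\psi^\dagger(f)=\int f\psi^\dagger$. For fermions, $\|\psi(f)\|=\|f\|$.

Let $E_2$ be the ground-state energy of one pair and $K=h-E_2/2$. The lowest eigenvalue of $K$ is $E_b/2$. We assume that $E_b$ stays between two positive constants, as it does when the continuum problem has a bound state [2]. The pair wavefunction $w(x,y)$, read as an operator, obeys

$$
Kw+wK=\Delta,\qquad \Delta(x)=g\,w(x,x), \tag{2}
$$

where $\Delta$ acts by multiplication. The gas starts in an arbitrary state, pure or mixed, with $\langle N_\uparrow\rangle=\langle N_\downarrow\rangle=N$. Its excess energy per pair is

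$$
\varepsilon=\langle Q\rangle/N,\qquad Q=H-\tfrac12E_2(N_\uparrow+N_\downarrow). \tag{3}
$$

The RF pulse transfers $\uparrow$ atoms to an initially empty, noninteracting state with field $c$. It adds $c^\dagger hc+W(t)$ to $H$, where $W=\vartheta\chi(t)\,c^\dagger\psi_\uparrow+\text{h.c.}$ The envelope $\chi$ is supported in $[0,T]$, has $\int|\chi|=1$, and has total variation $\omega_*$, including the switching on and off. The signal is $N_F=\langle c^\dagger Fc\rangle$ at time $T$. Here $F$ is Hermitian, has $\|F\|\le1$, commutes with $h$, and is *periodic*, meaning that it commutes with the translations that preserve $V$. Thus $F=1$ counts all transferred atoms, while a projector selects momenta and bands. In a joint eigenbasis of $K$ and $F$, the Golden Rule spectrum of one pair [18] is

$$
I_F(\omega)=\frac{\sum_{ij}F_i|w_{ij}|^2\,\delta(\omega-K_i-K_j)}{\sum_{ij}|w_{ij}|^2}. \tag{4}
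$$

Our main result is that, for every $0<\eta<1/2$ and with $\hat\chi(\omega)=\int\chi e^{i\omega t}dt$,

$$
\left|\frac{N_F}{N\vartheta^2}-\int d\omega\,|\hat\chi(\omega)|^2I_F(\omega)\right|\le C\left[\frac{\varepsilon}{\vartheta}+(\varepsilon+\vartheta^2)^{1/2-\eta}\right]. \tag{5}
$$

For $\vartheta=\sqrt\varepsilon$ the error is $O(\varepsilon^{1/2-\eta})$. Throughout, constants $C$ may depend on $V_0$, $a$, $\eta$ and the bounds on $E_b$, and polynomially on $T$ and $\omega_*$. They do not depend on the state, $N$, $\mathcal V$, $b$, $\vartheta$ or $F$. The bound therefore survives the zero-range and thermodynamic limits. Our second result is that, at fixed $a$,

$$
V_0'\ge V_0\ge0\quad\Longrightarrow\quad E_b(V_0')\ge E_b(V_0). \tag{6}
$$

The proof of Eq. (5) begins with estimates for one pair. Let $\tau=\mathrm{Tr}/\mathcal V$ and $\|X\|_2^2=\tau(X^\dagger X)$, and let $|\phi|_2$ be the root mean square of a function. Write $[X]$ for the function $X(x,x)$, and set $\mathcal LX=KX+XK$. Split $K=K_0+U$ with $K_0=1-\nabla^2$. Since $U$ is bounded and $K\ge E_b/2$, both $K_0K^{-1}$ and its inverse are bounded. For $\alpha>3/4$, $\|K_0^{-\alpha}\delta_x\|$ is bounded above and below. With the definition of $g$ and the resolvent identity, this gives

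$$
\|\mathcal L^{-1}\phi\|_2\le\|K^{-1}\phi\|_2\le C|\phi|_2,\qquad \left|\frac1g-\frac{K^{-1}(x,x)}2\right|\le C. \tag{7}
$$

The same holds with $K_0$ in place of $K$, which we mark by a subscript $0$.

Equation (2) reads $\Delta=gM\Delta$, with $M(x,y)=\int_0^\infty e^{-tK}(x,y)^2dt>0$. Comparison with the free heat kernel gives $M\ge1/C$ for $|x-y|\le1$. For the ground state, $1/g$ is the largest eigenvalue of $M$. By the Perron–Frobenius theorem $\Delta$ is positive and unique, and hence periodic. We normalize $|\Delta|_2=1$.

To see that $\Delta$ is smooth uniformly in $b$, let $\partial$ be the difference quotient under translation by one grid step along $z$. If $\mathcal LX=Y$, then

$$
\mathcal L'\partial^nX=\partial^nY+Y_n. \tag{8}
$$

Here $\mathcal L'$ is a translate of $\mathcal L$, and $Y_n$ consists of translates of $\partial^jX$, $j<n$, multiplied by differences of $V$. Hence $\|\partial^nw\|_2\le C\sum_{j\le n}|\partial^j\Delta|_2$. Equation (2) also gives $(1/g-M_0)\Delta=-[\mathcal L_0^{-1}(Uw+wU)]$. The adjoint of the first bound in Eq. (7) then yields $|(1/g-M_0)\partial^n\Delta|_2\le C\sum_{j\le n}|\partial^j\Delta|_2$. At a reciprocal lattice vector $P$, with $\kappa=1+\epsilon_k$ and $\kappa'=1+\epsilon_{k+P}$,

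$$
M_0(0)-M_0(P)=\frac1{\mathcal V}\sum_k\frac{(\kappa-\kappa')^2}{4\kappa\kappa'(\kappa+\kappa')}\ge\frac{|P|}C, \tag{9}
$$

where we kept only $|k|\le|P|/10$. Since $|1/g-M_0(0)|\le C$, we find $|\partial^{n+1}\Delta|_2\le C\sum_{j\le n}|\partial^j\Delta|_2$. By induction and the one-dimensional Sobolev inequality, every $\partial^n\Delta$ is bounded.

The function $\Delta$ is also bounded below. At its minimum $x_0$, Eq. (7) and $\int M(x,y)dy=K^{-1}(x,x)/2$ give

$$
\int dy\,M(x_0,y)\,\big(\Delta(y)-\Delta(x_0)\big)\le C\Delta(x_0).
$$

The mean of $\Delta$, which is at least $1/\max\Delta$, is therefore at most $C\Delta(x_0)$. Thus $1/C\le\Delta\le C$.

We say that a periodic operator $X$ has *order* $p$ if $\|K_0^\alpha(\partial^nX)K_0^{-\alpha-p}\|\le C_{n,\alpha}$ for all $n\ge0$ and real $\alpha$. Orders add under products. It suffices to check one $\alpha$. Indeed, $\partial$ multiplies the part of $X$ that shifts $k_z$ by $2\pi l$ by a number of modulus at least $4|l|$. These parts thus decay faster than any power of $l$, while changing $\alpha$ costs only a power of $l$.

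In particular $K$ has order $1$ and $\Delta$ has order $0$. By Duhamel's formula $e^{iKt}$ has order $0$, with constants polynomial in $t$. The Cauchy–Schwarz inequality in $\mathcal L^{-1}Y=\int_0^\infty e^{-tK}Ye^{-tK}dt$ gives $\|K^{1/2}(\mathcal L^{-1}Y)K^{1/2}\|\le\|Y\|/2$. Apply this to $Y$ and to $K^{1/2}YK^{1/2}$, and use Eq. (8). It follows that $w$ and $K^{-1}=2\mathcal L^{-1}1$ have order $-1$, and that $\mathcal L^{-1}w$ has order $-2$. Finally $w\ge(\min\Delta)(2K)^{-1}$, so the quotient rule shows that $w^{-1}$ has order $1$ and $(1+w)^{-1}$ has order $0$.

The last two-body property we need is a gap. For periodic $X$, put $\phi=g[X]$ and $Y=X-\mathcal L^{-1}\phi$. Using $\Delta=gM\Delta$,

$$
\begin{aligned}
\tau\big(X^\dagger(\mathcal LX-g[X])\big)&=\tau(Y^\dagger\mathcal LY)+\frac1{2\mathcal V}\iint M(x,y)\Delta(x)\Delta(y)\left|\frac{\phi(x)}{\Delta(x)}-\frac{\phi(y)}{\Delta(y)}\right|^2\\
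&\ge E_b\|Y\|_2^2+\frac1C\min_\zeta|\phi-\zeta\Delta|_2^2\ \ge\ \frac1C\min_\zeta\|X-\zeta w\|_2^2 .
\end{aligned} \tag{10}
$$

We now turn to the gas. For $V=0$, positivity of $Q$ is Goto's theorem [15]. We need to know which operators are small when $\langle Q\rangle$ is small, and so we write $Q$ as a sum of squares. Suppose that for each spin $K_\sigma w_\sigma+w_\sigma K_\sigma=\Delta_\sigma$, with $K_\sigma$ Hermitian, $w_\sigma>0$, and $\Delta_\sigma$ a positive function. For $s\ge0$ let $u_\sigma=e^{-sw_\sigma/\Delta_\sigma(x)}\delta_x$ and $v_\sigma=-du_\sigma/ds$, and define

$$
\Gamma_\uparrow=\psi_\uparrow(u_\uparrow)-\psi_\downarrow^\dagger(v_\downarrow)D,\qquad
\Gamma_\downarrow=\psi_\downarrow(u_\downarrow)+\psi_\uparrow^\dagger(v_\uparrow)D,\qquad
\Pi_\sigma=\psi_\sigma(v_\sigma)D. \tag{11}
$$

Then

$$
\sum_\sigma\int dx\int_0^\infty\! ds\,\big(\Gamma_\sigma^\dagger\Gamma_\sigma+\Pi_\sigma^\dagger\Pi_\sigma\big)=\sum_\sigma\psi_\sigma^\dagger K_\sigma\psi_\sigma-\int dx\left(\frac2g-\sum_\sigma\frac{[w_\sigma]}{2\Delta_\sigma}\right)D^\dagger D. \tag{12}
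$$

The terms without $D$ follow from $\int dx\,ds\,|u\rangle\langle u|=\int_0^\infty e^{-Sw}\Delta e^{-Sw}dS=K$. The cross terms are $D^\dagger\frac d{ds}\{\psi_\downarrow(u_\downarrow)\psi_\uparrow(u_\uparrow)\}+\text{h.c.}$, and integrate to $-2D^\dagger D/g$. The remaining terms combine into anticommutators, with $\int ds\,\|v\|^2=[w]/2\Delta$. When both spins carry the data of Eq. (2), the right side of Eq. (12) is exactly $Q$.

This identity controls one-body observables. Let $A$ be periodic and Hermitian with $\|A\|\le1$, and let $\bar A=\tau(Aw^2)/\tau(w^2)$. For real $\lambda\ne0$ take $K_\uparrow=K+\lambda(A-\bar A)+C\lambda^2$. The term linear in $\lambda$ has zero expectation in $w$. By Eq. (10), the map $X\mapsto K_\uparrow X+XK_\uparrow-g[X]$ is therefore positive definite on periodic $X$ for large enough $C$.

Let $w_\uparrow$ be the preimage of the identity under this map. By Trotter's formula the associated semigroup preserves positive operators, so $w_\uparrow\ge0$. Since $K_\uparrow w_\uparrow+w_\uparrow K_\uparrow=\Delta_\uparrow$ with $\Delta_\uparrow=1+g[w_\uparrow]>0$, in fact $w_\uparrow>0$. We keep the data of Eq. (2) for spin $\downarrow$. As $[w_\uparrow]/\Delta_\uparrow\le1/g$, Eq. (12) gives $Q+\lambda\psi_\uparrow^\dagger(A-\bar A)\psi_\uparrow+C\lambda^2N_\uparrow\ge0$. Optimizing $\lambda$, we obtain in every state

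$$
\big|\langle\psi_\uparrow^\dagger A\psi_\uparrow\rangle-\bar A\langle N_\uparrow\rangle\big|\le C\|A\|\sqrt{\langle Q\rangle\langle N_\uparrow\rangle}. \tag{13}
$$

This extends to all periodic $A$ by linearity.

Next we follow the pulse. Put $q=\varepsilon+\vartheta^2$. The number $N_c=\langle c^\dagger c\rangle$ obeys $\dot N_c\le2\vartheta|\chi|\sqrt{N_cN}$. The energy obeys $\frac d{dt}\langle Q+c^\dagger Kc+W\rangle=\langle\dot W\rangle$. At all times, therefore,

$$
N_c\le\vartheta^2N,\qquad \langle Q\rangle+\langle c^\dagger Kc\rangle\le(\varepsilon+4\omega_*\vartheta^2)N\le CqN. \tag{14}
$$

The left side of Eq. (5) is thus at most $2$, and we may assume $q\le1$.

Define $R=\psi_\downarrow^\dagger D-\Delta w^{-1}\psi_\uparrow$. By Eq. (2), the exact Heisenberg equations, up to a common phase, are

$$
i\dot c=Kc+\vartheta\chi\psi_\uparrow,\qquad i\dot\psi_\uparrow=-wKw^{-1}\psi_\uparrow-R+\vartheta\chi^*c .
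$$

We test them with

$$
B(t)=F\int_t^Tdt'\,\chi(t')\,e^{iK(t'-t)}\,w\,e^{iK(t'-t)}\,w^{-1}, \tag{15}
$$

which solves $\dot B+iKB+iBwKw^{-1}=-\chi F$. Integration by parts replaces the middle $w$ by $\mathcal L^{-1}w$, so the integral in Eq. (15) has order $-1$. Now $\langle c^\dagger B\psi_\uparrow\rangle$ vanishes at $t=0$ and $t=T$, and $\dot N_F=2\vartheta\,\mathrm{Im}\,\chi\langle c^\dagger F\psi_\uparrow\rangle$. Integrating the time derivative of $\langle c^\dagger B\psi_\uparrow\rangle$ gives

$$
\frac{N_F}{\vartheta^2}=2\,\mathrm{Re}\int_0^Tdt\left(\chi^*\langle\psi_\uparrow^\dagger B\psi_\uparrow-c^\dagger Bc\rangle+\frac1\vartheta\langle c^\dagger BR\rangle\right). \tag{16}
$$

By Eqs. (13) and (14), the first expectation is $N\bar B+O(N\sqrt q)$. Moreover $2\,\mathrm{Re}\int\chi^*\bar B\,dt=\int|\hat\chi|^2I_F\,d\omega$. Equation (5) therefore follows once we show

$$
|\langle c^\dagger BR\rangle|\le CN\big(q+\vartheta q^{1/2-\eta}\big). \tag{17}
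$$

For an operator field $O(x)$, write $\|O\|_\rho^2=\int dx\,\langle O^\dagger O\rangle$. Let $\Gamma^S$ and $\Pi^S$ be the operators (11) at $s=S\Delta(x)$, where $u=e^{-Sw}\delta_x$. Equations (12) and (14) give $\int dS\,(\|\Gamma_\sigma^S\|_\rho^2+\|\Pi_\sigma^S\|_\rho^2)\le CqN$.

We first replace the singular operator $D$ by a bounded one. Fix an integer $n\ge1/(2\eta)$. With the Laguerre polynomial $L_{n+1}$, set

$$
G=\int_0^\infty dS\,e^{-S}L_{n+1}(S)\,e^{-Sw}=\frac{w^{n+1}}{(1+w)^{n+2}},\qquad f_x=\frac{wG\delta_x}{\Delta(x)} .
$$

The orders found above imply that $1/C\le\|f_x\|\le C$, and that $f_x$ and $G\delta_x$ have bounded difference quotients in $x$ up to degree $2n$. Integrate $\Gamma_\uparrow^S$ and $\Pi_\downarrow^S$ with the same weight. This shows that $\psi_\uparrow(G\delta_x)-\psi_\downarrow^\dagger(f_x)D$ and $\psi_\downarrow(f_x)D$ have $\rho$-norm at most $C\sqrt{qN}$. Since $\{\psi_\downarrow(f_x),\psi_\downarrow^\dagger(f_x)\}=\|f_x\|^2$,

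$$
D=D_0+r,\qquad D_0=\frac{\psi_\downarrow(f_x)\psi_\uparrow(G\delta_x)}{\|f_x\|^2},\qquad \|r\|_\rho\le C\sqrt{qN}. \tag{18}
$$

We also split $B$ by the energy of the transferred atom. For $\Lambda=1,2,4,\dots$, let $P_\Lambda$ project onto $\Lambda\le2K/E_b<2\Lambda$, and put $B_\Lambda=P_\Lambda B$. The operator $K^{-\alpha}K_0^\alpha$ is bounded for integer $\alpha$ by counting orders, and for all real $\alpha$ by interpolation. Using $\|K_0^{-7/8}\delta_x\|\le C$, we get

$$
\|B_\Lambda K_0^\alpha\|\le C\Lambda^{\alpha-1},\qquad \|B_\Lambda\nabla^j\delta_x\|\le C\Lambda^{j/2-1/8}. \tag{19}
$$

Let $S_0=q^{-1/n}$. For each $\Lambda$, choose $S\in[S_0\Lambda,2S_0\Lambda]$ with $\|\Gamma_\downarrow^S\|_\rho^2\le CqN$. The definitions (11) give the operator identity

$$
R=-\Delta\int_0^S\Gamma_\uparrow^{S'}dS'-\Delta w^{-1}e^{-Sw}\psi_\uparrow+\psi_\downarrow^\dagger(u)D_0+\big(\Gamma_\downarrow^{S\dagger}-D^\dagger\psi_\uparrow(v)\big)r . \tag{20}
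$$

We insert its four terms into $\int dx\,\langle c^\dagger(B_\Lambda\delta_x)R(x)\rangle$ and apply the Cauchy–Schwarz inequality. The first contributes at most

$$
C\|B_\Lambda\|\,\|c\|_\rho\sqrt{SqN}\le CN\vartheta\sqrt{S_0q/\Lambda}.
$$

For the second, $\|P_\Lambda c\|_\rho^2\le CqN/\Lambda$ and $\|w^ne^{-Sw}\|\le CS^{-n}$ give

$$
\|P_\Lambda c\|_\rho\,\|B_\Lambda\Delta w^{-n-1}\|\,\|w^ne^{-Sw}\|\sqrt N\le CNS_0^{-n}\Lambda^{-1/2}.
$$

For the third, put $Z(x)=c^\dagger(B_\Lambda\delta_x)D_0(x)$. By the Leibniz rule and Eq. (19), $K_0^nZ$ is a finite sum of operators of norm at most $C\Lambda^{n-1/8}$, each multiplying a translate of $\nabla^jG\psi_\uparrow$ with $j\le2n$. The contribution is thus at most

$$
\|K_0^{-n}e^{-Sw}\psi_\downarrow\|_\rho\,\|K_0^nZ\|_\rho\le CNS_0^{-n}\Lambda^{-1/8}.
$$

For the fourth, we move $c^\dagger$ through $\Gamma_\downarrow^{S\dagger}$, and use $\|v\|\le C$ and $Dc=D_0c+cr$. This gives at most

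$$
C\Big(\Lambda^{-1/8}\big(\|\Gamma_\downarrow^S\|_\rho+\|r\|_\rho\big)+\|B_\Lambda\|\,\|c\|_\rho\Big)\|r\|_\rho\le CNq\Lambda^{-1/8}.
$$

All four bounds are summable over $\Lambda$. This proves Eq. (17), and with it Eq. (5). The proof also covers the strictly 2D gas, where $z$ is absent and $\Delta$ is constant.

The excess energy is small in a cold, dilute gas. Take the BCS trial state with pair function $\lambda w$, whose one-body density matrix is $\gamma=\lambda^2w^2/(1+\lambda^2w^2)$. The inequality $D^\dagger D\ge\lambda\Delta(D+D^\dagger)-\lambda^2\Delta^2$ and Eq. (2) give

$$
\langle Q\rangle/\mathcal V\le2\tau\big(K(\lambda^2w^2-\gamma)\big)\le C\lambda^4, \tag{21}
$$

while the density is $\tau(\gamma)\ge\lambda^2/C$ for $\lambda\le1$. The ground state at a given low mean density thus has $\varepsilon\le CE_F$, with $E_F$ the 2D Fermi energy of a layer. For $\vartheta=\sqrt{E_F}$, its spectrum is the two-body one up to $O(E_F^{1/2-\eta})$. In a thermal state, $\varepsilon$ is larger by at most the temperature times the entropy per pair.

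No power of $\varepsilon$ above $1/2$ can hold for all states. One pair on a fixed grid, with wavefunction proportional to $w+\lambda(F-\bar F)w$, has $\varepsilon=O(\lambda^2)$. Yet $\langle\psi_\uparrow^\dagger F\psi_\uparrow\rangle$, which a short pulse measures, changes by $2\lambda\,\overline{(F-\bar F)^2}+O(\lambda^2)$.

The binding energy is read off with a square pulse, $\chi=e^{-i\nu t}/T$, for which $T|\hat\chi|^2/2\pi$ is a normalized peak of width $1/T$ at $\omega=\nu$. Because $C$ is polynomial in $T$, we may take $\vartheta=\sqrt\varepsilon$ and let $T$ grow as a small inverse power of $\varepsilon$. The resolution and the error in the rescaled signal then both vanish as powers of $\varepsilon$, uniformly for bounded $\nu$. The limiting line $I_1$ is zero below $E_b$. Above $E_b$ it exceeds a constant times the single-atom density of states divided by $\omega^2$, because $w_{jj}\ge(\min\Delta)/2K_j$. Its threshold is therefore exactly $E_b$. In 2D it is $E_b\,\theta(\omega-E_b)/\omega^2$, the form used in Ref. [1] before final-state corrections.

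It remains to prove Eq. (6), a trend seen numerically [2] and experimentally [1]. We use Ginibre's inequality [19]; related correlation inequalities for Schrödinger operators appear in Ref. [20]. On a finite abelian group, let the logarithm of a probability weight be, up to a constant, a nonnegative combination of real parts of characters. Then any two such combinations have nonnegative covariance.

Write the partition function $Z_2$ of one pair at inverse temperature $\beta$ as a sum over paths with time step $\delta t$. The positions of both atoms at all times form a finite abelian group. For motion along a side of length $L$, use the weight $\exp\{J\cos(2\pi(x-x')/L)\}$, with $J>0$ chosen so that a single hop has relative weight $\delta t/b^2$. Longer hops then have weight $o(\delta t)$, so this reproduces the kinetic energy as $\delta t\to0$. The other terms in the exponent are $\frac12V_0\,\delta t\,(\cos2\pi z-1)$ and $g\,\delta t\,\delta(x_\uparrow-x_\downarrow)$. Both have the required form, so

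$$
\frac{\partial^2\ln Z_2}{\partial V_0\,\partial g}\ge0. \tag{22}
$$

Integrate over the depth from $V_0$ to $V_0'$ and over the coupling from $0$ to $g$. Then let $\delta t\to0$ and $\beta\to\infty$. Since $E_b=E_2(V_0,0)-E_2(V_0,g)$, this is Eq. (6). Once the lattice binds a pair on the BCS side of the resonance, every deeper lattice does too.

In conclusion, a dilute paired Fermi gas has the RF spectrum of a single pair wherever such a pair exists in the crossover from 3D to 2D, and its threshold is a nondecreasing function of lattice depth. The result has definite limits. It bounds the signal below $E_b$ without asserting a strict gap, requires a pulse area $\vartheta\gg\varepsilon$, and omits final-state interactions and the trap. We have not evaluated $C$, and Eq. (5) gives no information when $\varepsilon$ is comparable to $E_b$. In particular, it does not explain the agreement that Ref. [1] reported at strong coupling, $|\ln(k_Fa_{2\mathrm D})|<1$.

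---

[1] A. T. Sommer, L. W. Cheuk, M. J. H. Ku, W. S. Bakr, and M. W. Zwierlein, Phys. Rev. Lett. **108**, 045302 (2012).

[2] G. Orso, L. P. Pitaevskii, S. Stringari, and M. Wouters, Phys. Rev. Lett. **95**, 060402 (2005).

[3] M. Randeria, J.-M. Duan, and L.-Y. Shieh, Phys. Rev. Lett. **62**, 981 (1989).

[4] S. K. Baur *et al.*, arXiv:1204.2704.

[5] Y. Zhang, W. Ong, I. Arakelyan, and J. E. Thomas, arXiv:1201.3560.

[6] C. Cheng, J. Kangara, I. Arakelyan, and J. E. Thomas, arXiv:1604.06063.

[7] P. A. Murthy *et al.*, Science **359**, 452 (2018).

[8] A. M. Fischer and M. M. Parish, arXiv:1301.5236.

[9] V. Pietilä, arXiv:1203.6054.

[10] C. Li *et al.*, arXiv:2604.06004.

[11] M. Barth and J. Hofmann, arXiv:1309.6573.

[12] E. Vitali, H. Shi, M. Qin, and S. Zhang, Phys. Rev. A **96**, 061601 (2017).

[13] E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. **104**, 223004 (2010).

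[14] C. Langmack, M. Barth, W. Zwerger, and E. Braaten, Phys. Rev. Lett. **108**, 060402 (2012).

[15] Y. Goto, arXiv:2612.22150.

[16] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[17] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[18] C. Chin and P. S. Julienne, Phys. Rev. A **71**, 012713 (2005).

[19] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[20] T. Miyao, arXiv:1608.00648.
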